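# A first-moment proof of Kersting's theorem on the height profile of conditioned Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kersting proved that the rescaled height profile of a size-conditioned critical Galton–Watson tree, with offspring law in a stable domain of attraction, converges to the Lamperti transform of the normalized stable excursion. The hard step in the known proofs is to show that the tree does not start with a long thin stalk. We replace that step by one inequality, which follows in a few lines from the hitting time formula. This gives a short proof of the full theorem, together with joint convergence of the height.

## 1. The theorem and what is new

Let $\xi_1,\xi_2,\dots$ be i.i.d. with law $p$ on $\{0,1,2,\dots\}$, and put $W_n=\sum_{i\le n}(\xi_i-1)$. We make exactly the assumption of Kersting [Ke].

**Assumption A.** The law $p$ has mean 1, and its support has greatest common divisor 1. There are $a_n>0$ such that $W_n/a_n$ converges in distribution to a non-degenerate law $\nu$.

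Let $Z_k$ be the size of generation $k$ in a Galton–Watson tree with offspring law $p$. For the tree conditioned to have $n$ vertices, put
$$H^n_u=\frac{1}{a_n}Z_{\lfloor nu/a_n\rfloor}\quad(u\ge0),\qquad h_n=\frac{a_n}{n}\,\#\{k:Z_k>0\}.$$

Let $X$ be the Lévy process with $X_1\sim\nu$, and let $Y$ be its normalized excursion (recalled in (T3) below). Put
$$A(s)=\int_0^s\frac{dt}{Y_t},\qquad h=A(1),\qquad C_u=\sup\{s\le1:A(s)\le u\}.$$
Let $H$ be the right derivative of $C$. This is the Lamperti transform of $Y$, written $\psi(Y)$ in [Ke]. Let $D$ be the space of càdlàg functions on $[0,\infty)$ with the Skorokhod $J_1$ topology.

**Theorem.** *Under Assumption A, almost surely $0<h<\infty$, $H=Y\circ C$, and $H_u>0$ exactly when $0<u<h$. In particular $H$ is non-degenerate. Moreover,*
$$(H^n,h_n)\Rightarrow(H,h)\quad\text{in } D\times\mathbb R.$$

The convergence $H^n\Rightarrow H$ and the non-degeneracy of $H$ make up Theorem 1 of [Ke].

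### Earlier proofs

For finite variance, convergence of the profile was conjectured by Aldous [Al]. Drmota and Gittenberger [DG] gave a first proof by generating functions, under a stronger assumption. Pitman [P1] treated a special case through stochastic differential equations.

I know of two proofs that cover infinite variance. Both view the profile as an Euler scheme for the equation $C'=Y(C)$, driven by the breadth-first walk of the tree. Since $Y_0=0$, a solution of this equation can wait at 0 for any length of time. The main difficulty is to exclude such a delay.

* **Kersting [Ke, §4]** tilts the offspring law and uses size-biased trees to approximate the first $o(n/a_n)$ generations, in total variation, by an infinite tree. He analyses that tree with two further stable limit theorems, a Tauberian theorem, Slack's estimate on survival probabilities, and a Poisson approximation.
* **Angtuncio and Uribe Bravo [AU]** work in the more general setting of trees with a given degree sequence. They show that every subsequential limit is a delayed solution. They exclude the delay by a law-preserving surgery on trees, the "213 transformation". This needs a separate proof that $1/Y$ is integrable near 1. The Galton–Watson case then follows by mixing over degree sequences.

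### What is new

The new ingredient is Lemma 1, an upper bound on the expected reciprocal size of the generation containing the $i$-th vertex. It comes from a cancellation. Conditioning on the total size weights a generation of size $x$ by a factor $x$, and this cancels the reciprocal $1/x$.

Lemma 1 and its short consequence, Lemma 2, replace all the machinery listed above. No auxiliary tree, tree surgery, survival estimate or classification of subsequential limits is needed. In addition, one composition lemma of a standard type replaces the three explicit constructions of Skorokhod time changes in [Ke].

The same estimate controls the top of the tree. It therefore also gives $h<\infty$ and the joint convergence of $h_n$. Kersting describes $h$ as the asymptotic height, but this is not part of his Theorem 1 and does not follow formally from it. Convergence of the height alone is known from Duquesne [Du]. For height and width jointly under finite variance, see [CMY].

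The breadth-first time change is Kersting's and goes back to Lamperti [La]. Writing the height as a sum of reciprocal generation sizes appears in [Ke] and is the starting point of Addario-Berry [Ad]. Combining the Markov property with the hitting time formula is a standard device, used for example in [LG, Ko]. Convergence of the conditioned walk (Proposition 4) is known [Ke, Du]. We prove it here, following Kersting's route through bridges, so that no result of [Ke] and no limit theorem for trees is assumed.

## 2. Classical tools

Besides basic weak convergence theory, we use the four tools below. The first three are also inputs to [Ke], and the fourth is a textbook description of the topology. We write $\lesssim$ for an inequality up to a constant depending only on $p$ and $(a_n)$.

**(T1) Stable limits** ([IL, Ch. 2 and Thm 4.2.1], [Ka, Thm 16.14]). The process $X$ is strictly stable with index $\alpha\in(1,2]$ and has no negative jumps. The sequence $(a_n)$ is regularly varying with index $1/\alpha$, so $a_n\to\infty$ and $a_n/n\to0$. The density $g_t(x)=t^{-1/\alpha}g_1(t^{-1/\alpha}x)$ of $X_t$ is continuous, vanishes at infinity, and is positive at 0. The invariance principle and the local limit theorem state that
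$$\big(W_{\lfloor nt\rfloor}/a_n\big)_{t\ge0}\Rightarrow X\ \text{ in }D,\qquad \sup_{x\in\mathbb Z}\big|a_n\mathbb P(W_n=x)-g_1(x/a_n)\big|\to0 .$$
Regular variation and Karamata's theorem [BGT, §1.5] give
$$a_n\lesssim a_m\ \ (n/2\le m\le n),\qquad \sum_{l\ge m}\frac1{l\,a_l}\lesssim\frac1{a_m},\qquad \sum_{l=1}^m\frac1{a_l}\lesssim\frac m{a_m}.\tag{1}$$

**(T2) The cycle lemma** ([P2, §6.1]). For $x,m\ge1$ we have the hitting time formula
$$\mathbb P(W\text{ first hits }-x\text{ at time }m)=\frac xm\,\mathbb P(W_m=-x).\tag{2}$$
Also, condition on $W_n=-1$ and rotate the $n$ increments cyclically, so that the path starts from the first time at which it is minimal. The result has the law of $(W_i)_{i\le n}$ conditioned to first hit $-1$ at time $n$.

**(T3) The stable bridge and excursion** ([Be, Ch. VIII], [Ch]; see also [UB]). The bridge $B$ of $X$ is a càdlàg process on $[0,1]$ with $B_0=B_{1-}=B_1=0$. For $t<1$, its law on $[0,t]$ has density $g_{1-t}(-X_t)/g_1(0)$ with respect to that of $X$.

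Almost surely there is a time $\theta\in(0,1)$ at which $B$ is continuous and such that $B_t\wedge B_{t-}>B_\theta$ for all $t\ne\theta$. (This is Millar's theorem [Mi], carried over to $B$ by the density above.) The normalized excursion is the Vervaat transform
$$Y_t=B_{(\theta+t)\bmod 1}-B_\theta,\qquad 0\le t\le1 .$$
We put $Y_t=0$ for $t>1$. Then
$$Y_0=Y_{1-}=Y_1=0,\qquad Y_t\wedge Y_{t-}>0\quad(0<t<1).\tag{3}$$

**(T4) Convergence in $D$** ([EK, Prop. 3.6.5]). Put $f(0-)=f(0)$. Then $f_n\to f$ in $D$ if and only if the following hold whenever $t_n\to t$ and $s_n\to t$ in $[0,\infty)$:

* (a) $|f_n(t_n)-f(t)|\wedge|f_n(t_n)-f(t-)|\to0$;
* (b) if $f_n(t_n)\to f(t)$ and $s_n\ge t_n$ for all $n$, then $f_n(s_n)\to f(t)$;
* (c) if $f_n(t_n)\to f(t-)$ and $s_n\le t_n$ for all $n$, then $f_n(s_n)\to f(t-)$.

## 3. The key estimate

Build the unconditioned tree by numbering its vertices $0,1,2,\dots$ in breadth-first order and giving vertex $i$ exactly $\xi_{i+1}$ children. Put $S_i=1+W_i$. The tree has
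$$\tau=\min\{i:S_i=0\}$$
vertices, and $\tau<\infty$ almost surely because the tree is critical. Write $\mathbb E_n$ for expectation given $\tau=n$.

Let $N_k=Z_0+\dots+Z_{k-1}$, with $N_0=0$. Generation $k$ consists of the vertices $i$ with $N_k\le i<N_{k+1}$. The first $N_k$ vertices have $N_{k+1}-1$ children in total, so
$$Z_k=N_{k+1}-N_k=S_{N_k}\qquad(k\ge0).\tag{4}$$
For $i<\tau$, let $G_i$ be the size of the generation containing vertex $i$.

**Lemma 1.** *For $0\le i<n$,*
$$\mathbb E\Big[\frac1{G_i};\ \tau=n\Big]\le\frac{\mathbb P(\tau>i,\ S_n=0)}{n-i}.$$

*Proof.* Split $\{\tau>i\}$ according to the first vertex $j$ and the size $x$ of the generation containing $i$. This gives the disjoint events
$$\Gamma_{j,x}=\{N_k=j\text{ for some }k,\ S_j=x\},\qquad 0\le j\le i<j+x .$$
By (4), $\Gamma_{j,x}$ is determined by $\xi_1,\dots,\xi_j$. On this event $\tau>j$ and $G_i=x$. The Markov property at time $j$ and formula (2) give
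$$\mathbb E\Big[\frac1{G_i};\ \Gamma_{j,x},\ \tau=n\Big]
=\mathbb P(\Gamma_{j,x})\cdot\frac1x\cdot\frac{x}{n-j}\,\mathbb P(W_{n-j}=-x)
=\frac{\mathbb P(\Gamma_{j,x},\ S_n=0)}{n-j}.$$
Now use $n-j\ge n-i$ and sum over $j$ and $x$. ∎

For the tree conditioned on $\tau=n$, define
$$V_n(t)=\frac{a_n}{G_{\lfloor nt\rfloor}},\qquad 0\le t<1 .$$
Each non-empty generation contributes exactly $a_n/n$ to the integral of $V_n$. Hence
$$\int_0^1V_n=h_n,\qquad \int_0^{N_k/n}V_n=\frac{k\,a_n}{n}\wedge h_n\quad(k\ge0).\tag{5}$$
For $0<\delta<1/2$ put $J_\delta=(0,\delta)\cup(1-\delta,1)$. The next lemma says that the first and last $\delta n$ vertices fill few generations.

**Lemma 2.** *There is a constant $K$ such that, for all $0<\delta<1/2$,*
$$\limsup_{n\to\infty}\ \mathbb E_n\int_{J_\delta}V_n\le K\delta^{1-1/\alpha}.$$

*Proof.* The local limit theorem and (2) give
$$\max_x\mathbb P(W_l=x)\lesssim\frac1{a_{l+1}}\quad(l\ge0),\qquad \mathbb P(\tau=l)\sim\frac{g_1(0)}{l\,a_l}\quad(l\to\infty).$$
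So for large $n$, Lemma 1 yields
$$\mathbb E_n[1/G_i]\lesssim\frac{n\,a_n}{n-i}\,q_i,\qquad\text{where } q_i=\mathbb P(\tau>i,\ S_n=0).$$

If $i\le n/2$, the Markov property at time $i$ and (1) give
$$q_i\le\mathbb P(\tau>i)\,\max_x\mathbb P(W_{n-i}=x)\lesssim\frac1{a_{i+1}\,a_n},
\qquad\text{so}\qquad \mathbb E_n[1/G_i]\lesssim\frac1{a_{i+1}}.$$

If $i>n/2$, splitting according to the value of $\tau$ and using (1) gives
$$q_i=\sum_{l=0}^{n-i-1}\mathbb P(\tau=n-l)\,\mathbb P(W_l=0)\lesssim\frac1{n\,a_n}\cdot\frac{n-i}{a_{n-i}},
\qquad\text{so}\qquad \mathbb E_n[1/G_i]\lesssim\frac1{a_{n-i}}.$$

With $m=\lceil\delta n\rceil$ and $n$ large, we conclude that
$$\mathbb E_n\int_{J_\delta}V_n\lesssim\frac{a_n}n\sum_{l=1}^m\frac1{a_l}\lesssim\frac{a_n}{n}\cdot\frac m{a_m}\longrightarrow\delta^{1-1/\alpha}.\qquad∎$$

## 4. Convergence of the walk

We use the following lemma twice. For results of this type see [Wh].

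**Lemma 3.** *Let $f_n\to f$ in $D$. Let $c_n:[0,\infty)\to[0,\infty)$ be non-decreasing and right-continuous, and suppose $c_n\to c$ uniformly. Suppose that $c$ is continuous, strictly increasing on some interval $[0,b]$ and constant on $[b,\infty)$, and that $f$ is continuous at $c(0)$ and $c(b)$. Then $f_n\circ c_n\to f\circ c$ in $D$.*

*Proof.* The hypotheses give $(f\circ c)(u-)=f(c(u)-)$ for every $u\ge0$. The maps $c_n$ preserve order, and $u_n\to u$ implies $c_n(u_n)\to c(u)$. So conditions (a)–(c) of (T4) for $f_n\circ c_n$ at $u$ follow from the same conditions for $f_n$ at $c(u)$. ∎

Let $Y^n$ be the process $\big(S_{\lfloor n(t\wedge1)\rfloor}/a_n\big)_{t\ge0}$ conditioned on $\tau=n$.

**Proposition 4.** *$Y^n\Rightarrow Y$ in $D$.*

*Proof.* Let $B^n$ be $\big(W_{\lfloor ns\rfloor}/a_n\big)_{s\le1}$ conditioned on $W_n=-1$. We show that $B^n\Rightarrow B$, and then rotate.

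*Bridges.* Fix $t\in(0,1)$. The conditioned law of $(W_i)_{i\le nt}$ has a density with respect to the unconditioned law. On $\{W_{\lfloor nt\rfloor}=x\}$ this density equals
$$\frac{\mathbb P(W_{n-\lfloor nt\rfloor}=-1-x)}{\mathbb P(W_n=-1)}=\frac{g_{1-t}(-x/a_n)}{g_1(0)}+o(1),$$
uniformly in $x$, by (T1). The invariance principle and (T3) therefore give $B^n_{\cdot\wedge t}\Rightarrow B_{\cdot\wedge t}$.

The increments of $B^n$ are exchangeable, so its last piece is distributed like an initial piece. Hence, for $\eta>0$ and $1/2<t<1$,
$$\limsup_n\mathbb P\Big(\sup_{s\le1}|B^n_s-B^n_{s\wedge t}|\ge\eta\Big)
\le\limsup_n\mathbb P\Big(\sup_{s\le2(1-t)}|B^n_s|\ge\eta\Big)
\le\mathbb P\Big(\sup_{s\le2(1-t)}|B_s|\ge\eta\Big).$$
As $t\uparrow1$, the right side tends to 0, and $B_{\cdot\wedge t}\to B$ uniformly almost surely. By the usual approximation theorem [Bi, Thm 3.2], $B^n\Rightarrow B$ in $D[0,1]$.

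*Rotation.* By Skorokhod's representation theorem, assume that $B^n\to B$ almost surely. Extend these paths to $[0,\infty)$ by repeating their increments with period 1. Repeating the Skorokhod time changes in the same way shows that $B^n\to B$ in $D$.

Let $\theta_n$ be the first time at which $B^n$ attains its minimum over $[0,1]$. Then $B^n_{\theta_n}\le B^n_\theta\to B_\theta$. By (T4)(a), every limit point $t$ of $(\theta_n)$ satisfies $B_t\wedge B_{t-}\le B_\theta$, so $t=\theta$. Thus $\theta_n\to\theta$ and $B^n_{\theta_n}\to B_\theta$.

By (T2), $Y^n$ has the law of
$$t\mapsto a_n^{-1}+B^n_{\theta_n+(t\wedge1)}-B^n_{\theta_n}.$$
Since $B$ is continuous at $\theta$ and $\theta+1$, Lemma 3 shows that this process converges to $Y$. ∎

## 5. Proof of the theorem

By Proposition 4 and Skorokhod's representation theorem, we may assume that $Y^n\to Y$ almost surely in $D$. The conditioned tree is a function of $Y^n$, so $V_n$, $H^n$ and $h_n$ are defined on the same probability space. We show that $(H^n,h_n)\to(H,h)$ in probability.

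**Step 1: $V_n\to1/Y$ in $L^1[0,1]$, in probability.**

For $N_k\le nt<N_{k+1}$ put $\rho_n(t)=N_k/n$. By (4), for $0\le t<1$,
$$V_n(t)=\frac1{Y^n(\rho_n(t))},\qquad 0\le t-\rho_n(t)\le\frac1n\max_kZ_k\le\frac{a_n}n\sup Y^n\longrightarrow0 .$$

So by (T4)(a), $V_n(t)\to1/Y_t$ at every continuity point $t\in(0,1)$ of $Y$. In the same way, $t_n\to t\in(0,1)$ implies
$$\limsup_n V_n(t_n)\le \frac1{Y_t\wedge Y_{t-}},$$
which is finite by (3). By compactness, the functions $V_n$ are uniformly bounded on $[\delta,1-\delta]$, with a random bound. The same holds for $1/Y$. Bounded convergence gives
$$\int_\delta^{1-\delta}\Big|V_n-\frac1Y\Big|\longrightarrow0\quad\text{almost surely}.$$

Fatou's lemma and Lemma 2 give $\mathbb E\int_{J_\delta}dt/Y_t\le K\delta^{1-1/\alpha}$. In particular $h<\infty$ almost surely. Now put
$$\varepsilon_n=\int_0^1\Big|V_n-\frac1Y\Big| .$$
Splitting this integral over $[\delta,1-\delta]$ and $J_\delta$, we get $\limsup_n\mathbb E[\varepsilon_n\wedge1]\le2K\delta^{1-1/\alpha}$. Since $\alpha>1$ and $\delta$ is arbitrary, $\varepsilon_n\to0$ in probability.

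**Step 2: the limit is non-degenerate.**

The function $1/Y$ is positive and integrable on $(0,1)$. So $h>0$, the map $A$ is an absolutely continuous increasing homeomorphism from $[0,1]$ onto $[0,h]$, and
$$C_u=A^{-1}(u\wedge h).$$
The substitution $v=A(s)$, together with $Y_1=0$, gives $\int_0^uY(C_v)\,dv=C_u$ for all $u\ge0$. Since $Y\circ C$ is right-continuous, $H=Y\circ C$. By (3), $H_u>0$ exactly when $0<u<h$.

**Step 3: inverting the time change.**

Put $c_n(u)=N_{\lfloor nu/a_n\rfloor}/n$. By (4), $H^n=Y^n\circ c_n$. By (5),
$$|h_n-h|\le\varepsilon_n,\qquad \sup_{u\ge0}\big|A(c_n(u))-u\wedge h\big|\le2\varepsilon_n+\frac{a_n}n .$$

Every subsequence has a further subsequence along which $\varepsilon_n\to0$ almost surely. Along it, $h_n\to h$. Also $c_n\to C$ uniformly, because $A^{-1}$ is uniformly continuous. Since $Y$ is continuous at $C_0=0$ and at $C_h=1$, Lemma 3 gives
$$H^n=Y^n\circ c_n\longrightarrow Y\circ C=H\quad\text{in }D$$
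almost surely along this further subsequence. Hence $(H^n,h_n)\to(H,h)$ in probability, and so in distribution. ∎
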